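\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\R}{\mathcal{R}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Basic sets for extensions of alternating groups}
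\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunat and Gramain proved that the alternating groups and their double
covers have $p$-basic sets. For every prime $p$, we extend this to all
finite groups having a normal central product of covering groups of
alternating groups with $p$-soluble quotient. When such a group is normal
in a larger one, its basic set can be chosen to be stable, and to lift to
every intermediate subgroup in which the index is prime to $p$. The proof
rests on a lifting theorem for basic sets which requires no triangularity
and allows an arbitrary quotient. This theorem also reduces Hiss's
conjecture, that all finite groups have $p$-basic sets, to a condition on
simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$. For a finite group $G$, let $\R(G)$ be the $\Z$-span of
the set $\IBr(G)$ of irreducible Brauer characters, and write $\chi^0$ for
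the restriction of a character $\chi$ to the $p$-regular elements. By a
theorem of Brauer, the $\chi^0$ with $\chi\in\Irr(G)$ generate $\R(G)$. A
subset $B$ of $\Irr(G)$ is a \emph{$p$-basic set} if $(\chi^0)_{\chi\in B}$
is a $\Z$-basis of $\R(G)$. It is \emph{unitriangular} if the corresponding
part of the decomposition matrix is unitriangular for some ordering of rows
and columns. Hiss conjectured that every finite group has a $p$-basic set.
This holds for $p$-soluble groups by the Fong--Swan
theorem~\cite[X.2.1]{Feit}, for the symmetric groups~\cite[6.3.60]{JK}, and
for many groups of Lie type in non-defining characteristic
\cite{GH,Geck,KT,Den}.

The alternating groups were treated by Brunat and Gramain. For odd $p$,
they found a $p$-basic set of $\sym_n$ which is stable under multiplication
by the sign character and restricts to a $p$-basic set of $\A_n$
\cite[Theorems 1.1 and 5.2]{BG1}. They later dealt with the prime $2$
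in~\cite{BG2} and with the double covers in~\cite{BG3}. Our aim is to pass
from these groups to the groups which are built from them.

Several results relate the basic sets of a group to those of a normal
subgroup. Geck~\cite[\S4]{Geck} and Denoncin~\cite{Den} go down from the
group to the subgroup, when the quotient is abelian. Feng and Sp\"ath
\cite[\S3]{FS} go up, provided the basic set is unitriangular and the
quotient is abelian or a soluble $p'$-group. Theirs is the closest result
to our main tool. It does not cover the alternating groups, since Brunat,
Gramain and Jacon~\cite{BGJ} showed that these need not have unitriangular
basic sets. Finally, Malle, Navarro and Sp\"ath~\cite{MNS} used a reduction
to quasi-simple groups to prove the conjecture for blocks with a single
irreducible Brauer character. We know of no earlier reduction of the whole
conjecture.

All groups below are finite. For $N\unlhd H$ and $B\subseteq\Irr(N)$, let
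$\Irr(H\mid B)$ be the set of irreducible characters of $H$ lying over a
member of $B$. As in~\cite{BG1}, the \emph{restriction} to $N$ of a subset
of $\Irr(H)$ is the set of irreducible characters of $N$ lying under its
members. We prove the following.

\begin{theorem}\label{main}
Let $p$ be any prime, and let $E\unlhd N\unlhd G$. Assume that $E$ is a
central product of quasi-simple groups whose simple quotients are
alternating, and that $N/E$ is $p$-soluble. Then $N$ has a $G$-stable
$p$-basic set $B$ such that, for every subgroup $H$ with $N\leq H\leq G$,
\begin{enumerate}
\item if $p\nmid|H:N|$, then $\Irr(H\mid B)$ is a $p$-basic set of $H$;
\item if $H/N$ is $p$-soluble, then $H$ has a $p$-basic set whose
restriction to $N$ is $B$.
\end{enumerate}
\end{theorem}

The number of factors of $E$ and their degrees are arbitrary, and the
extensions need not split. The set $\Irr(H\mid B)$ is stable under
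multiplication by the linear characters of $H/N$, and it restricts to $B$.
So the case $E=N=\A_n$, $G=\sym_n$, $p$ odd, is the result of~\cite{BG1}
quoted above. We do not reprove that result: it is used, along with
\cite{BG2} and~\cite{BG3}, as an ingredient.

The proof needs a notion of basic set which can be carried through an
induction. Let $N\unlhd G$. We say that $B\subseteq\Irr(N)$ is a
\emph{$G$-admissible set} of $N$ if it is $G$-stable and
\begin{itemize}
\item[(A)] $\Irr(H\mid B)$ is a $p$-basic set of $H$ whenever
$N\leq H\leq G$ and $H/N$ is a cyclic $p'$-group;
\item[(B)] each $\theta\in B$ extends to every $P$ such that
$N\leq P\leq G_\theta$ and $P/N$ is a $p$-group.
\end{itemize}
Here $G_\theta$ is the stabilizer of $\theta$. Taking $H=N$, we see that
$B$ is then a $p$-basic set of $N$. For a non-abelian simple group $S$, let
$\widehat S$ be the quotient of its universal covering group by the Sylow
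$p$-subgroup of the centre. We call $S$ \emph{$p$-admissible} if some
$\Aut(\widehat S)$-stable subset of $\Irr(\widehat S)$ is $G$-admissible
for all groups $G$ containing $\widehat S$ as a normal subgroup.

Theorem~\ref{main} follows from the next two results. The first is a
reduction theorem of the kind obtained for the McKay conjecture
in~\cite{IMN}. We write $E(N)$ for the product of the components of $N$.

\begin{theorem}\label{reduction}
Let $N\unlhd G$. Assume that the simple quotients of the components of $N$,
and all non-abelian simple groups involved in $N/E(N)$, are $p$-admissible.
Then $N$ has a $G$-admissible set. In particular, if all non-abelian simple
groups are $p$-admissible, then every finite group has a $p$-basic set.
\end{theorem}

\begin{theorem}\label{simple}
The following non-abelian simple groups are $p$-admissible:
\begin{enumerate}
\item the alternating groups $\A_n$, for all $n\geq5$ and all $p$;
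\item the groups $\PSL_2(q)$, for all $q\geq4$ and all $p$;
\item those whose Sylow $p$-subgroups are cyclic (possibly trivial);
\item those with universal covering group $X=\SL_n(q)$ or $\SU_n(q)$, if
$p\nmid 2q|Z(X)|$.
\end{enumerate}
\end{theorem}

We do not treat the remaining simple groups, so Hiss's conjecture itself is
not settled here. The argument has three steps.
\begin{itemize}
\item To each $p$-regular element $c$ of $G/N$ we attach a twisted
decomposition matrix $D_c$. Condition (A) makes these matrices invertible
over the algebraic integers.
\item We construct an endomorphism of $\R(G)$ which factors through the
Clifford theory of the members of $B$, and whose eigenvalues are
eigenvalues of the matrices ${}^tD_c\overline{D_c}$. Its determinant must
then be $\pm1$.
\item We deduce that admissible sets can be lifted along a normal series,
and we build them for central products by tensor induction.
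\end{itemize}

Section~\ref{cosets} introduces the matrices $D_c$, and
Section~\ref{lifting} contains the lifting theorem. Direct and central
products are the subject of Section~\ref{products}. The three theorems
above are proved in Section~\ref{proofs}. In Section~\ref{consequences} we
obtain basic sets for further groups, including iterated wreath products of
alternating groups. We also show that allowing an abelian normal subgroup
below $E$ in Theorem~\ref{main} would already give the whole conjecture.

\section{Results on basic sets and cosets}\label{cosets}

We refer to~\cite{Isaacs} and~\cite[Chapter 8]{Navarro} for ordinary and
modular Clifford theory. Let $k$ be an algebraically closed field of
characteristic $p$, and $\Zb$ the ring of algebraic integers. For a subset
$X$ of a group, $X^0$ is the set of its $p$-regular elements. The
decomposition numbers are written $d_{\theta\varphi}$.

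We will use the following fact without comment. Let $Y$ be a normal
$p'$-subgroup of $G$ and $\lambda\in\Irr(Y)$. Then $\Irr(G\mid\lambda)$ is
a union of $p$-blocks. Hence the members of a $p$-basic set of $G$ which
lie over $\lambda$ reduce to a basis of
$\R(G\mid\lambda)=\Z\IBr(G\mid\lambda)$. For $\lambda=1$, they form a
$p$-basic set of $G/Y$.

Let $N\unlhd G$, and let $c$ be a $p$-regular element of $G/N$. We view $c$
as a subset of $G$, and put $H=\cyc c$. Then $H/N$ is a cyclic $p'$-group
and $c^0\neq\emptyset$. Let $\F(c)$ be the space of complex functions on
$c^0$ which are invariant under conjugation by $N$. For a set $X$ of
characters of $N$, let $X^c$ be the set of those fixed by $c$. Every
$\theta$ in $\Irr(N)^c$ or $\IBr(N)^c$ extends to $H$. We denote by
$\theta_c\in\F(c)$ the restriction to $c^0$ of an extension. It is
determined up to multiplication by a root of unity.

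\begin{lemma}\label{basis}
The $\varphi_c$, for $\varphi\in\IBr(N)^c$, form a basis of $\F(c)$. They
span the same $\Zb$-module as the $\theta_c$, for $\theta\in\Irr(N)^c$.
Moreover,
$$\theta_c=\sum_{\varphi\in\IBr(N)^c}d^{\,c}_{\theta\varphi}\,\varphi_c,$$
where $d^{\,c}_{\theta\varphi}$ is a sum of $d_{\theta\varphi}$ roots of
unity.
\end{lemma}

\begin{proof}
An irreducible ordinary or Brauer character of $H$ either extends an
irreducible character of $N$, or is induced from a proper subgroup
containing $N$. In the second case it vanishes on $c^0$. For $x\in c$ we
have $H=N\cyc x$, so each element of $\F(c)$ extends by zero to a class
function on $H^0$. Therefore the $\varphi_c$ span $\F(c)$. If
$\tilde\varphi$ is the chosen extension of $\varphi$, then $\varphi_c$,
extended by zero, equals
$$\frac1{|H:N|}\sum_{\mu\in\Irr(H/N)}\mu(c)^{-1}\,\mu\tilde\varphi.$$
The $\mu\tilde\varphi$ are pairwise distinct elements of $\IBr(H)$, so the
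$\varphi_c$ are linearly independent.

The second assertion is the surjectivity of the decomposition map of $H$,
restricted to $c^0$. For the third, note that the reduction of an extension
of $\theta$ has exactly $d_{\theta\varphi}$ constituents which extend
$\varphi$, counted with multiplicity.
\end{proof}

Let $(\ ,\ )_c$ be the Hermitian form on $\F(c)$, linear in the first
variable, for which the $\varphi_c$ are orthonormal. It does not depend on
the choice of extensions.

Now let $B$ be a $G$-stable $p$-basic set of $N$. We set
$$D_c=(d^{\,c}_{\beta\varphi})_{\beta\in B^c,\ \varphi\in\IBr(N)^c}.$$
The reductions of the members of $B$ and the elements of $\IBr(N)$ are two
bases of $\R(N)$, both permuted by $c$. Comparing traces, as
in~\cite[Proposition 6.1]{BG1}, shows that $D_c$ is square. We say that $B$
\emph{spans at $c$} if each $\theta_c$, for $\theta\in\Irr(N)^c$, is a
$\Zb$-linear combination of the $\beta_c$, for $\beta\in B^c$. By
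Lemma~\ref{basis}, this happens if and only if $D_c$ is invertible over
$\Zb$.

\begin{lemma}\label{spans}
If $\Irr(H\mid B)$ is a $p$-basic set of $H$, or if $B$ is unitriangular,
then $B$ spans at $c$.
\end{lemma}

\begin{proof}
In the first case, express the reduction of an extension of $\theta$ in
terms of $\Irr(H\mid B)$, and restrict to $c^0$. In the second case, there
is only one bijection $\beta\mapsto\varphi(\beta)$ from $B$ to $\IBr(N)$
such that $d_{\beta\varphi(\beta)}\neq0$ for all $\beta$. It is therefore
$G$-equivariant (a well-known observation, see~\cite[\S3]{FS}). By
Lemma~\ref{basis}, $D_c$ is triangular with roots of unity on the diagonal.
\end{proof}

\begin{lemma}\label{outer}
Let $X\subseteq\Irr(N)$ and $\theta\in\Irr(N)^c$. Whether $\theta_c$ lies
in the $\Zb$-span of $\{\beta_c\mid\beta\in X^c\}$ depends on the pair
$(G,c)$ only through the image of $c$ in $\Out(N)$.
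\end{lemma}

\begin{proof}
Take $g\in c^0$, of order $m$, and let $a$ be the automorphism of $N$ which
it induces. For $n\in N$, the elements $ng\in G$ and $na\in N\rtimes\cyc a$
have the same $m$-th power in $N$. So one is $p$-regular if and only if the
other is. Let $\rho$ and $\rho'$ be representations of $N\cyc g$ and
$N\rtimes\cyc a$ which extend the same irreducible representation of $N$,
with character $\chi$. By Schur's lemma, $\rho(g)=\zeta\rho'(a)$ for a root
of unity $\zeta$. Thus $ng\mapsto na$ identifies $\chi_c$ with $\chi_{Na}$
up to a root of unity, and we may replace $(G,c)$ by $(N\rtimes\cyc a,Na)$.

Let $b$ be another automorphism of $p'$-order in the outer class of $a$. It
is induced by some element of the coset $Na$, and hence by the $p'$-part of
that element, which also lies in $Na$. By the first paragraph, we may
replace $(N\rtimes\cyc a,Na)$ by $(N\rtimes\cyc b,Nb)$.
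\end{proof}

\section{Lifting basic sets}\label{lifting}

\subsection{Clifford data}\label{data}
We recall the classical construction behind Fong's reduction. Let
$N\unlhd G$, $\theta\in\Irr(N)$ and $T=G_\theta$. A \emph{Clifford datum}
for $\theta$ consists of
\begin{itemize}
\item a group $T^*$ with a central $p'$-subgroup $Z$, an identification
$T^*/Z=T/N$, and a character $\lambda=\lambda_\theta\in\Irr(Z)$;
\item a character $\widehat\theta$ of
$\widehat T=\{(x,y)\in T\times T^*\mid xN=yZ\}$ whose restriction to
$N\times Z$ is $\theta\times\lambda^{-1}$.
\end{itemize}

A Clifford datum exists if $\theta$ has the extension property in (B).
Indeed, a representation affording $\theta$ extends to a projective
representation $\mathcal P$ of $T$ whose factor set $\alpha$ is inflated
from $T/N$~\cite[Chapter 11]{Isaacs}. The class of $\alpha$ is trivial on a
Sylow $p$-subgroup of $T/N$, so its order $m$ is prime to $p$. After
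rescaling, $\alpha$ takes its values in the group $Z$ of $m$-th roots of
unity. Let $T^*$ be the central extension of $T/N$ by $Z$ defined by
$\alpha$, let $\lambda(z)=z^{-1}$, and let $\widehat\theta$ be the
character of $(x,(xN,z))\mapsto z\mathcal P(x)$.

Fix a datum. For $N\leq J\leq T$, let $J^*$ be the preimage of $J/N$ in
$T^*$. For a virtual ordinary or Brauer character $\psi$ of $J^*$ lying
over $\lambda$, set
$$(\theta*\psi)(x)=\widehat\theta(x,y)\,\psi(y),$$
where $x$ lies in $J$ or $J^0$ respectively, and $y$ is any preimage of
$xN$. This is a virtual ordinary or Brauer character of $J$, and
$(\theta*\psi)^0=\theta*\psi^0$ in the ordinary case. By Gallagher's
theorem, $\psi\mapsto\theta*\psi$ is a bijection
$\Irr(J^*\mid\lambda)\to\Irr(J\mid\theta)$. It commutes with restriction
and with conjugation by $T$. For $N\leq H\leq G$, the Clifford
correspondence then gives a bijection
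\begin{equation}\label{clifford}
\Irr(H_\theta^*\mid\lambda)\longrightarrow\Irr(H\mid\theta),\qquad
\psi\longmapsto\Ind_{H_\theta}^H(\theta*\psi).
\end{equation}

\subsection{The lifting theorem}
The reduction of $\theta$ is in general reducible, and \eqref{clifford} has
no analogue for irreducible Brauer characters. The next result is a
substitute, in which all members of a basic set are used together.

\begin{theorem}\label{lift}
Let $N\unlhd G$, and let $B$ be a $G$-stable $p$-basic set of $N$ which
spans at every $p$-regular element of $G/N$. Let $\Theta$ be a set of
representatives for the $G$-orbits on $B$, and suppose that a Clifford
datum is given for each $\theta\in\Theta$. Then
$$f\colon\bigoplus_{\theta\in\Theta}\R(G_\theta^*\mid\lambda_\theta)
\longrightarrow\R(G),\qquad
(\eta_\theta)\longmapsto\sum_{\theta\in\Theta}
\Ind_{G_\theta}^G(\theta*\eta_\theta)$$
is an isomorphism of $\Z$-modules.
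\end{theorem}

\begin{proof}
Let $\theta\in\Theta$, and let $y\in G_\theta^*$ be $p$-regular, with image
$d$ in $G_\theta/N$. Define $v_{\theta,y}\in\F(d)$ by
$v_{\theta,y}(x)=\widehat\theta(x,y)$. By Schur's lemma, as in the proof of
Lemma~\ref{outer}, $v_{\theta,y}$ is $\theta_d$ multiplied by a root of
unity.

Let $c\in G/N$ be $p$-regular. For each $\beta\in B^c$, choose
$\theta=\theta(\beta)\in\Theta$ and $t\in G$ with $\beta={}^t\theta$, and
choose a preimage $y=y(\beta)$ of $t^{-1}ct$ in $G_\theta^*$. This preimage
is $p$-regular because $Z$ is a $p'$-group. Put
$w_\beta(x)=v_{\theta,y}(t^{-1}xt)$ for $x\in c^0$. Then $w_\beta$ is
$\beta_c$ multiplied by a root of unity. For $\eta=(\eta_\theta)$, the
induction formula reads
\begin{equation}\label{valuef}
f(\eta)|_{c^0}=\sum_{\beta\in B^c}\eta_{\theta(\beta)}(y(\beta))\,w_\beta.
\end{equation}
The $w_\beta$ are linearly independent, since $D_c$ is invertible. Any pair
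$(\theta,y)$ can be made to occur in \eqref{valuef}, by taking $c$ to be
the image of $y$. Hence $f$ is injective.

We now construct a map $f'$ in the other direction. Let $\theta\in\Theta$
and $T=G_\theta$, and let $V$ be the semisimple $k\widehat T$-module with
Brauer character $\widehat\theta^{\,0}$. Let $W$ be a simple $kG$-module
with Brauer character $u$. We regard it as a $k\widehat T$-module through
$\widehat T\to T$. Then $\Hom_{kN}(V,W)$ is a module for
$\widehat T/N=T^*$ which lies over $\lambda_\theta$. We define
$f'(u)_\theta$ to be its Brauer character, and extend $f'$ linearly to
$\R(G)$. We claim that, for $y$ and $d$ as above,
\begin{equation}\label{valuef'}
f'(u)_\theta(y)=(u|_{d^0},v_{\theta,y})_d.
\end{equation}

To see this, choose $g\in d^0$, and put $\hat g=(g,y)$ and
$J=N\cyc{\hat g}\leq\widehat T$. By Clifford's theorem, $V$ and $W$ are
semisimple $kN$-modules. Let $V_\varphi$ and $W_\varphi$, for
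$\varphi\in\IBr(N)$, be their isotypic components, so that
$$\Hom_{kN}(V,W)=\bigoplus_\varphi\Hom_{kN}(V_\varphi,W_\varphi).$$
In each of these three modules, a $p$-regular element of $N\hat g$ permutes
the summands, and those it moves contribute zero to its Brauer character
value. Suppose then that $\varphi$ is fixed by $d$. Let $L$ be the module
for $N\cyc g$ affording the chosen extension of $\varphi$, inflated to $J$.
Then $V_\varphi\cong L\otimes A$ and $W_\varphi\cong L\otimes A'$ for the
$k[J/N]$-modules $A=\Hom_{kN}(L,V)$ and $A'=\Hom_{kN}(L,W)$. Moreover,
$\Hom_{kN}(V_\varphi,W_\varphi)\cong\Hom_k(A,A')$. If $a_\varphi$ and
$a'_\varphi$ are the Brauer character values of $\hat g$ on $A$ and $A'$,
we obtain
$$v_{\theta,y}=\sum_\varphi a_\varphi\varphi_d,\qquad
u|_{d^0}=\sum_\varphi a'_\varphi\varphi_d,\qquad
f'(u)_\theta(y)=\sum_\varphi a'_\varphi\overline{a_\varphi},$$
with $\varphi$ running over $\IBr(N)^d$. This proves \eqref{valuef'}.

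Conjugation by $t$ is an isometry from $\F(t^{-1}ct)$ to $\F(c)$. So
\eqref{valuef} and \eqref{valuef'} give
\begin{equation}\label{local}
(ff'(u))|_{c^0}=\sum_{\beta\in B^c}(u|_{c^0},w_\beta)_c\,w_\beta
=S_c(u|_{c^0}),
\end{equation}
where $S_c$ is the endomorphism
$v\mapsto\sum_{\beta\in B^c}(v,\beta_c)_c\,\beta_c$ of $\F(c)$. After
extending scalars, \eqref{local} holds for all complex class functions $u$
on $G^0$. The matrix of $S_c$ in the basis $(\varphi_c)$ is
${}^tD_c\overline{D_c}$. This matrix and its inverse have entries in $\Zb$,
so the eigenvalues of $S_c$ are units of $\Zb$.

The sets $c^0$ cover $G^0$. An eigenvector of $ff'$ therefore has a
non-zero restriction to some $c^0$, and by \eqref{local} its eigenvalue is
an eigenvalue of $S_c$. It follows that $\det(ff')$ is a unit of $\Zb$. It
is also a rational integer, since $ff'$ is an endomorphism of $\R(G)$. Thus
$\det(ff')=\pm1$, and $f$ is surjective.
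\end{proof}

\begin{corollary}\label{up}
Let $N\unlhd G$, and let $B$ be a $G$-stable $p$-basic set of $N$.
\begin{enumerate}
\item Condition {\rm(A)} holds if and only if $B$ spans at every
$p$-regular element of $G/N$. In that case, $\Irr(H\mid B)$ is a $p$-basic
set of $H$ whenever $N\leq H\leq G$ and $p\nmid|H:N|$.
\item Suppose that $B$ is $G$-admissible and $N\leq H\leq G$. If the groups
$H_\theta^*$, for $\theta\in B$, have $p$-basic sets, then $H$ has a
$p$-basic set whose restriction to $N$ is $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Condition (A) implies spanning by Lemma~\ref{spans}. Conversely, assume
spanning, and let $H/N$ be a $p'$-group. Clifford data relative to $H$
exist, and the $H_\theta^*$ are $p'$-groups. So
$\Irr(H_\theta^*\mid\lambda_\theta)$ is a basis of
$\R(H_\theta^*\mid\lambda_\theta)$. By Theorem~\ref{lift} for $H$ and
\eqref{clifford}, $\Irr(H\mid B)$ is a $p$-basic set.

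(2) For each representative $\theta$ of an $H$-orbit on $B$, take the
members over $\lambda_\theta$ of a $p$-basic set of $H_\theta^*$; there is
at least one. By Theorem~\ref{lift}, their images under \eqref{clifford}
together form a $p$-basic set of $H$.
\end{proof}

\subsection{Transitivity}

\begin{proposition}\label{transitive}
Let $M\leq N$ be normal subgroups of $G$, and let $B$ be a $G$-admissible
set of $M$. Choose a Clifford datum for a representative $\theta$ of each
$G$-orbit on $B$. If each $N_\theta^*$ has a $G_\theta^*$-admissible set,
then $N$ has a $G$-admissible set.
\end{proposition}

\begin{proof}
For a representative $\theta$, let $C_\theta$ consist of the members over
$\lambda_\theta$ of a $G_\theta^*$-admissible set of $N_\theta^*$. We
transport the datum and $C_\theta$ by conjugation to the other elements of
the orbit. For $\theta\in B$, set
$$B'_\theta=\{\Ind_{N_\theta}^N(\theta*\psi)\mid\psi\in C_\theta\},
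\qquad\text{and let}\qquad B'=\bigcup_{\theta\in B}B'_\theta.$$
Since $B'_\theta$ is $G_\theta$-stable, we have
${}^gB'_\theta=B'_{{}^g\theta}$ for all $g\in G$. Hence $B'$ is $G$-stable,
$B'_\theta$ depends only on the $N$-orbit of $\theta$, and
$B'\cap\Irr(N\mid\theta)=B'_\theta$.

Let $H/N$ be a cyclic $p'$-subgroup of $G/N$, and let
$\chi=\Ind_{H_\theta}^H(\theta*\psi)$ with
$\psi\in\Irr(H_\theta^*\mid\lambda_\theta)$. The part of $\chi|_{N_\theta}$
lying over $\theta$ is $\theta*(\psi|_{N_\theta^*})$. Therefore $\chi$ lies
over $B'$ if and only if $\psi$ lies over $C_\theta$. The group
$H_\theta^*/N_\theta^*$ is a cyclic $p'$-group, so
$\Irr(H_\theta^*\mid C_\theta)$ reduces to a basis of
$\R(H_\theta^*\mid\lambda_\theta)$. Theorem~\ref{lift}, applied to
$M\unlhd H$, shows that $\Irr(H\mid B')$ is a $p$-basic set of $H$. This
is~(A).

Now let $\chi=\Ind_{N_\theta}^N(\theta*\psi)$ with $\psi\in C_\theta$, and
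let $P/N$ be a $p$-subgroup of $G_\chi/N$. By the Frattini argument,
$P=NP_\theta$. By the injectivity of \eqref{clifford}, $P_\theta^*$ fixes
$\psi$. As $P_\theta^*/N_\theta^*$ is a $p$-group, $\psi$ has an extension
$\psi'$ to $P_\theta^*$. By Mackey's formula,
$\Ind_{P_\theta}^P(\theta*\psi')$ extends $\chi$. This is (B).
\end{proof}

\section{An admissible set for central products}\label{products}

We begin with two simple cases. If $N$ is a normal $p'$-subgroup of $G$,
then $\Irr(N)$ is $G$-admissible: (A) is trivial, and (B)
is~\cite[Corollary 6.28]{Isaacs}. If $O\leq N$ is a normal $p$-subgroup of
$G$, then a $G/O$-admissible set of $N/O$ inflates to a $G$-admissible set
of $N$, because $\IBr(H)=\IBr(H/O)$ for $O\leq H\leq G$.

\begin{lemma}\label{direct}
Let $N=N_1\times\cdots\times N_r\unlhd G$, and suppose that $G$ permutes
the factors. Put $G_i=N_G(N_i)/\prod_{j\neq i}N_j$. Let $B_i$ be a
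$G_i$-admissible set of $N_i$, and suppose that ${}^gB_i=B_j$ whenever
${}^gN_i=N_j$. Then
$B=\{\theta_1\times\cdots\times\theta_r\mid\theta_i\in B_i\}$ is
$G$-admissible.
\end{lemma}

\begin{proof}
The set $B$ is $G$-stable. It is a $p$-basic set, since its decomposition
matrix is the Kronecker product of those of the $B_i$.

Let $\theta=\theta_1\times\cdots\times\theta_r\in\Irr(N)$ and
$N\leq J\leq G_\theta$. Let $I$ be a set of representatives for the
$J$-orbits on the factors, and put $J_i=N_J(N_i)$. Suppose that, for each
$i\in I$, $\theta_i$ extends to a character $\tilde\theta_i$ of
$J_i/\prod_{j\neq i}N_j$. We use tensor induction from $J_i$ to $J$
\cite[\S13]{CR}. Recall that
$$\tilde\theta_i^{\otimes J}(x)=\prod_t\tilde\theta_i(t^{-1}x^{m(t)}t),$$
where $tJ_i$ runs over representatives for the $\cyc x$-orbits on $J/J_i$,
and $m(t)$ is the length of the orbit. Taking $x\in N$, we see that
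$\tilde\theta=\prod_{i\in I}\tilde\theta_i^{\otimes J}$ extends $\theta$.

If $\theta\in B$ and $J/N$ is a $p$-group, the $\tilde\theta_i$ exist by
(B) for the $B_i$. So $B$ satisfies~(B).

Now let $c\in G/N$ be $p$-regular, $J=\cyc c$, and $\theta\in\Irr(N)^c$.
The $\tilde\theta_i$ exist because $J_i/N$ is cyclic. Put $m_i=|J:J_i|$,
and let $c_i\in G_i/N_i$ be the image of $c^{m_i}$. An element $x\in c^0$
is transitive on $J/J_i$, and the image $x_i$ of $x^{m_i}$ in $G_i$ lies in
$c_i^0$. So, up to a root of unity independent of $x$,
$$\theta_c(x)=\prod_{i\in I}(\theta_i)_{c_i}(x_i).$$
Each $(\theta_i)_{c_i}$ is a $\Zb$-linear combination of the
$(\beta_i)_{c_i}$ with $\beta_i\in B_i^{c_i}$. Each family
$(\beta_i)_{i\in I}$ of such characters comes from an element $\beta$ of
$B^c$, to which the same formula applies. Expanding the product, we find
that $B$ spans at $c$. Corollary~\ref{up} gives (A).
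\end{proof}

\begin{proposition}\label{central}
Let $F$ be a normal $p'$-subgroup of $G$. Let $K_1,\ldots,K_r$ be
quasi-simple subgroups of $G$ which are permuted by $G$, have centres of
$p'$-order, and centralize $F$ and each other. If each $S_i=K_i/Z(K_i)$ is
$p$-admissible, then $M=FK_1\cdots K_r$ has a $G$-admissible set.
\end{proposition}

\begin{proof}
Each $K_i$ is a central quotient of a group $\widehat K_i\cong\widehat
S_i$, and every isomorphism $K_i\to K_j$ lifts uniquely to an isomorphism
$\widehat K_i\to\widehat K_j$. Therefore $G$ acts on
$\widehat M=F\times\widehat K_1\times\cdots\times\widehat K_r$, and the
natural surjection $\pi\colon\widehat M\to M$ is $G$-equivariant. Its
kernel $Y$ is a central $p'$-subgroup, and $\pi(x)$ acts on $\widehat M$ as
conjugation by $x$.

For each isomorphism type $S$ among the $S_i$, fix a subset of
$\Irr(\widehat S)$ as in the definition of $p$-admissibility. It defines a
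subset $B_i$ of $\Irr(\widehat K_i)$, independent of the choice of
isomorphism $\widehat S\to\widehat K_i$. Let $\widehat B$ be the product of
$\Irr(F)$ and the $B_i$. By Lemma~\ref{direct}, $\widehat B$ is
$\Gamma$-admissible for every group $\Gamma\unrhd\widehat M$ which
normalizes $F$ and permutes the $\widehat K_i$. Let $B\subseteq\Irr(M)$
consist of the members of $\widehat B$ with $Y$ in their kernel. This set
is $G$-stable.

Let $H/M$ be a cyclic $p'$-subgroup of $G/M$, and write $H=M\cyc g$ with
$g$ a $p$-regular element. The natural surjection from
$\Gamma=\widehat M\rtimes\cyc g$ to $H$ has a kernel of order
$|Y|\,|M\cap\cyc g|$, which is prime to $p$. So
$\Irr(H\mid B)=\Irr(\Gamma\mid\widehat B)\cap\Irr(H)$ is a $p$-basic set of
$H$. This is (A).

Let $\theta\in B$, and let $P/M$ be a $p$-subgroup of $G_\theta/M$. Write
$P=MR$, where $R$ is a Sylow $p$-subgroup of $P$. Each $x\in R\cap M$ has a
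unique preimage $\hat x\in\widehat M$ of $p$-power order, and
$x\mapsto\hat x$ is an $R$-equivariant homomorphism. Hence
$$\Delta=\{(\hat x^{-1},x)\mid x\in R\cap M\}$$
is a subgroup of $\widehat M\rtimes R$ which centralizes $\widehat M$,
meets it trivially, and is normalized by $R$. The group
$\Gamma=(\widehat M\rtimes R)/\Delta$ contains $\widehat M$ as a normal
subgroup of $p$-power index, and $\Gamma/Y\cong P$. By (B) for
$\widehat B$, the inflation of $\theta$ extends to $\Gamma$. The extension
has $Y$ in its kernel, so $\theta$ extends to $P$.
\end{proof}

\section{A $p$-basic set for extensions of alternating groups}
\label{proofs}

\subsection{Proof of Theorem~\ref{reduction}}
Suppose first that all non-abelian simple groups involved in $N$ are
$p$-admissible. We argue, for all $G$ at once, by induction on $|N:Z(N)|$
and then on $|N|$. If $O_p(N)\neq1$, we apply induction to $N/O_p(N)$ and
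inflate. So assume that $O_p(N)=1$. The Fitting subgroup $F(N)$ is then a
$p'$-group, and it contains the centres of the components. By
Proposition~\ref{central}, $M=F(N)E(N)$ has a $G$-admissible set $B$.

If $M=N$, we are done. Otherwise $M>Z(N)$, because $C_N(M)\leq M$. For
$\theta\in B$, the group $N_\theta^*$ is a central extension of
$N_\theta/M$, so
$$|N_\theta^*:Z(N_\theta^*)|\leq|N:M|<|N:Z(N)|.$$
Every non-abelian simple group involved in $N_\theta^*$ is involved in $N$.
By induction, $N_\theta^*$ has a $G_\theta^*$-admissible set, and
Proposition~\ref{transitive} applies.

In the general case, take $M=E(N)$. Proposition~\ref{central}, applied to
$M/O_p(M)$ and followed by inflation, gives a $G$-admissible set of $M$.
The corresponding groups $N_\theta^*$ are central extensions of subgroups
of $N/E(N)$, so they are covered by the case just treated. We conclude by
Proposition~\ref{transitive}. \qed

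\subsection{Proof of Theorem~\ref{simple}}
By Corollary~\ref{up} and Lemma~\ref{outer}, it is enough to find an
$\Aut(\widehat S)$-stable $p$-basic set of $\widehat S$ which satisfies (B)
in every overgroup, and which spans at one $p$-regular coset inducing each
$p$-regular element of $\Out(\widehat S)$. Spanning is automatic for the
trivial element, and also for unitriangular sets (Lemma~\ref{spans}). For
(B), we use the following lemma.

\begin{lemma}\label{extend}
Let $N\unlhd P$, where $P/N$ is a $p$-group and $p\nmid|Z(N)|$. A
$P$-invariant character $\theta\in\Irr(N)$ extends to $P$ in each of the
following cases:
\begin{enumerate}
\item the Sylow $p$-subgroups of $\Out(N)_\theta$ are cyclic;
\item $Z(N)=1$ and $\theta$ extends to $\Aut(N)_\theta$;
\item $p$ is odd and $\theta$ is $p$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $C_P(N)$ is a central extension of a $p$-group by $Z(N)$. So
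$C_P(N)=Z(N)\times Q$ for a $p$-group $Q\unlhd P$, and $Q\cap N=1$. We may
view $\theta$ as a character of $NQ/Q$. Now $P/NQ$ embeds in
$\Out(N)_\theta$, and $P/Q$ embeds in $\Aut(N)_\theta$ if $Z(N)=1$. This
gives (1) and (2). Case (3) is~\cite[Theorem 6.30]{Isaacs}.
\end{proof}

Part (4) of Theorem~\ref{simple} is now immediate. We have $\widehat S=X$,
and $\Out(X)$ has cyclic Sylow $p$-subgroups. By the main theorem
of~\cite{Den}, $X$ has an $\Aut(X)$-stable unitriangular $p$-basic set
whenever $p\nmid q$. The other parts are the next three propositions. Schur
multipliers and outer automorphism groups are taken from~\cite{Atlas}.

\begin{proposition}\label{cyclic}
A non-abelian simple group $S$ with cyclic Sylow $p$-subgroups is
$p$-admissible.
\end{proposition}

\begin{proof}
If $p\nmid|S|$, then $\widehat S$ is a $p'$-group and we take
$\Irr(\widehat S)$. Otherwise $p$ is odd, and we use the theory of blocks
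with cyclic defect groups~\cite[Chapter VII]{Feit}. By
Lemma~\ref{extend}(3), it suffices to find, for each block $b$ of
$\widehat S$, a unitriangular basic set of $p$-rational characters which is
stable under $\Aut(\widehat S)_b$. We then choose one such set for each
orbit of blocks and take all its conjugates.

Let $e=|\IBr(b)|$. If $e=1$, all characters in $b$ have irreducible
reduction, and exactly one is $p$-rational. We take that one. If $e>1$, the
vertices of the Brauer tree correspond to the distinct reductions of the
characters in $b$, so $\Aut(\widehat S)_b$ acts on the tree. It fixes the
exceptional vertex if the exceptional multiplicity exceeds $1$. Otherwise
$e=p-1$ is even. Then no automorphism of the tree reverses an edge, and a
central vertex is fixed.

In both cases, remove a fixed vertex $v$, chosen as above. Each of the
other $e$ vertices carries a single character. Ordered by their distance
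from $v$, these characters form a unitriangular basic set of $b$. They are
determined by their reductions, and so they are $p$-rational.
\end{proof}

\begin{proposition}\label{psl2}
For $q\geq4$, the group $S=\PSL_2(q)$ is $p$-admissible for all $p$.
\end{proposition}

\begin{proof}
We refer to~\cite{Bonnafe} for the ordinary characters. If $p\nmid2q$, then
Proposition~\ref{cyclic} applies.

\smallskip
\emph{Suppose that $p=2$ and $q$ is odd}, say $q\equiv\epsilon\pmod4$ with
$\epsilon=\pm1$. The irreducible characters $\chi_\nu$ of $\PGL_2(q)$ of
degree $q\pm1$ are labelled by the characters $\nu$ of the two maximal tori
with $\nu^2\neq1$, up to inversion. Let $B$ consist of the trivial
character of $S$, the two characters of degree $(q+\epsilon)/2$, and the
restrictions of the $\chi_\nu$ with $\nu$ of odd order. These restrictions
have distinct irreducible reductions. The two characters of degree
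$(q+\epsilon)/2$ reduce to $\varphi_1,\varphi_2$ or to
$1+\varphi_1,1+\varphi_2$, where the $\varphi_i$ are the two remaining
non-trivial irreducible Brauer characters~\cite{Burkhardt}. So $B$ is an
$\Aut(S)$-stable unitriangular $2$-basic set.

The group $\Aut(S)/\PGL_2(q)$ is cyclic, and $\PGL_2(q)$ interchanges the
two characters of degree $(q+\epsilon)/2$. So Lemma~\ref{extend}(1) applies
to them. Let $\theta=\chi_\nu|_S\in B$. The other extension of $\theta$ to
$\PGL_2(q)$ has a label of even order. Hence $\Aut(S)_\theta$ fixes
$\chi_\nu$, which therefore extends to this group, and
Lemma~\ref{extend}(2) applies.

This is enough unless $q=9$, when $\widehat S=3.\A_6$. We then add the
faithful characters of degrees $3$ and $9$, which reduce bijectively to the
faithful irreducible Brauer characters~\cite{ModAtlas}. The group
$\Out(\widehat S)$ has order $4$ and acts non-trivially on the centre, so
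Lemma~\ref{extend}(1) applies to them. For the members of $B$, we obtain
(B) by first factoring out the centre.

\smallskip
\emph{Suppose now that $p\mid q$}, and put $N=\widehat S=\SL_2(q)$. The
group $\Out(N)$ is abelian with cyclic Sylow $p$-subgroup, so (B) is
automatic. If $q$ is even, let $B=\Irr(N)\setminus\{1\}$. If $q$ is odd,
let $B=\Irr(N)\setminus\{\xi_1,\xi_2,\eta_1,\eta_2\}$, where
$\xi_i(1)=(q+1)/2$ and $\eta_i(1)=(q-1)/2$. The set $B$ is
$\Aut(N)$-stable, and $|B|=q=|\IBr(N)|$. For odd $q$, field automorphisms
fix the four omitted characters, and the outer diagonal automorphism
$\delta$ interchanges the members of each pair. So an outer class which
fixes a character outside $B$ contains a field automorphism.

Let $\sigma$ be a field automorphism of $p'$-order, possibly trivial. Put
$H=N\rtimes\cyc\sigma$ and $c=N\sigma$. Let $Z$, $T$ and $U$ be the
subgroups of scalar, diagonal and upper unitriangular matrices of $N$. Let
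$\psi$ be a non-trivial $\sigma$-invariant linear character of $U$, for
instance one which factors through the trace to $\mathbb F_p$. For
$\omega\in\Irr(Z)$, we view $\omega\psi$ and $\omega$ as linear characters
of $ZU\cyc\sigma$ which are trivial on $\sigma$. Let $\gamma$ and $\gamma'$
be the characters of $H$ which they induce. Since $\psi$ has order $p$, we
have
\begin{equation}\label{relation}
(\gamma-\gamma')^0=0.
\end{equation}
Note that $\gamma|_N$ is the part over $\omega$ of a Gelfand--Graev
character, and that $\gamma'|_N$ is the sum of the $\Ind_{TU}^N(\nu)$ with
$\nu\in\Irr(T\mid\omega)$.

We claim that the part of $\gamma-\gamma'$ lying over $\Irr(N)\setminus B$
is, up to sign, a single extension of a character $\theta\notin B$. If $q$
is even, the trivial character occurs once in $\gamma'|_N$ and not in
$\gamma|_N$, which proves the claim. Let $q$ be odd. The $\xi_i$ lie over
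one character of $Z$ and the $\eta_i$ over the other. A Gelfand--Graev
character contains exactly one member of each pair, with multiplicity one.
As $\gamma'|_N$ contains no $\eta_i$, the claim holds when $\omega$ lies
under the $\eta_i$.

Let $\omega$ lie under the $\xi_i$. Let $\nu$ be the character of order $2$
of $T$, extended trivially on $U\cyc\sigma$. Then
$\Ind_{TU\cyc\sigma}^H(\nu)=\tilde\xi_1+\tilde\xi_2$, where $\tilde\xi_i$
extends $\xi_i$. This is the part of $\gamma'$ lying over the $\xi_i$. The
element $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
commutes with $\sigma$, and $\omega\psi$ agrees with ${}^w\nu$ on
$$ZU\cyc\sigma\cap{}^w(TU\cyc\sigma)=Z\cyc\sigma.$$
By Mackey's formula, $\gamma$ contains one of the $\tilde\xi_i$. This must
be the whole part of $\gamma$ lying over $\{\xi_1,\xi_2\}$, and the claim
follows.

By \eqref{relation}, $\theta_c$ is a $\Zb$-linear combination of the
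$\beta_c$ with $\beta\in B^c$. If $\sigma=1$, the coefficients are rational
integers. For odd $q$, we have obtained this for one member of each pair.
Applying $\delta$ gives the other member, by Lemma~\ref{outer} and because
$\Out(N)$ is abelian. The case $\sigma=1$ and the equality $|B|=|\IBr(N)|$
show that $B$ is a $p$-basic set. The remaining $\sigma$ give the spanning
condition.
\end{proof}

\begin{proposition}\label{alternating}
For $n\geq5$, the group $S=\A_n$ is $p$-admissible for all $p$.
\end{proposition}

\begin{proof}
Proposition~\ref{psl2} covers $\A_5\cong\PSL_2(5)$ and
$\A_6\cong\PSL_2(9)$, and Proposition~\ref{cyclic} covers $\A_7$ for
$p\geq5$. In the remaining cases $|\Out(\widehat S)|=2$, so (B) holds by
Lemma~\ref{extend}(1).

If $p$ is odd, then $\widehat S$ is the double cover $\widetilde\A_n$. By
\cite[Theorem 1.1 and \S5]{BG3}, which rests on~\cite{BG1} for the non-spin
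characters, the double cover $\widetilde\sym_n$ has a $p$-basic set
$\widetilde B$ which is stable under multiplication by the sign character,
and whose restriction $B$ is a $p$-basic set of $\widetilde\A_n$. Thus $B$
is $\Aut(\widehat S)$-stable and
$\Irr(\widetilde\sym_n\mid B)=\widetilde B$. By Lemma~\ref{spans}, $B$
spans at the coset $\widetilde\sym_n\setminus\widetilde\A_n$, as required.

If $p=2$, we only need an $\Aut(\widehat S)$-stable $2$-basic set. By
\cite[Theorem 1.2]{BG2}, $\A_n$ has a $2$-basic set which is the
restriction of a subset of $\Irr(\sym_n)$, and is therefore stable. This
settles $n\geq8$, where $\widehat S=\A_n$. For $n=7$ we have
$\widehat S=3.\A_7$, and an outer automorphism interchanges the two
faithful characters of the centre. The irreducible Brauer characters over
one of them have degrees $6$, $15$, $24$, $24$, and all lift to ordinary
characters~\cite{ModAtlas}. We add one lift of each, together with the
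images of these lifts under an outer automorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We have $E\leq E(N)$. As $N/E$ is $p$-soluble, the simple quotients of the
components of $N$ outside $E$ are $p'$-groups, and so are the non-abelian
simple groups involved in $N/E(N)$. By Theorems~\ref{reduction}
and~\ref{simple}, $N$ has a $G$-admissible set $B$. Property (1) is
Corollary~\ref{up}(1). If $H/N$ is $p$-soluble, then so are the groups
$H_\theta^*$, and they have $p$-basic sets by the Fong--Swan theorem.
Property (2) now follows from Corollary~\ref{up}(2). \qed

\section{Consequences for the existence problem}\label{consequences}

\subsection{Further groups with $p$-basic sets}
Our first consequence involves only the composition factors. It contains
the existence of basic sets both for $p$-soluble groups and for groups with
cyclic Sylow $p$-subgroups.

\begin{theorem}
Let $N\unlhd G$. Suppose that each non-abelian composition factor of $N$
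has cyclic Sylow $p$-subgroups, or is isomorphic to $\A_7$ or to some
$\PSL_2(q)$. Then $N$ has a $G$-admissible set, and in particular a
$p$-basic set.
\end{theorem}

\begin{proof}
A simple group involved in $N$ is involved in a composition factor of $N$.
Having cyclic Sylow $p$-subgroups passes to sections. The proper
non-abelian simple sections of $\A_7$ are $\A_5$, $\A_6$ and $\PSL_2(7)$.
By Dickson's theorem, those of $\PSL_2(q)$ are of the form $\PSL_2(q')$. So
Theorems~\ref{reduction} and~\ref{simple} apply.
\end{proof}

Alternating groups of any degree can also occur at the top of a wreath
product.

\begin{theorem}
Let $X$ be any group having a $p$-basic set. Let $T$ be $\A_m$, $\sym_m$,
or a $p$-soluble subgroup of $\sym_m$. Then $X\wr T$ has a $p$-basic set.
In particular, every iterated wreath product
$\A_{n_1}\wr\A_{n_2}\wr\cdots\wr\A_{n_r}$ has a $p$-basic set, for every
prime $p$.
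\end{theorem}

\begin{proof}
We may assume that $X\neq1$. Put $G=X\wr T$ and $N=X^m$. In the notation of
Lemma~\ref{direct}, $G_i$ is the direct product of $X$ and a point
stabilizer of $T$. So every $p$-basic set of $X$ is $G_i$-admissible, and
its $m$-th power $B$ is $G$-admissible. For $\theta\in B$, the group
$G_\theta^*$ is a central extension of the intersection of $T$ with a Young
subgroup of $\sym_m$. If $T$ is $p$-soluble, so is $G_\theta^*$. Otherwise,
the components of $G_\theta^*$ have alternating simple quotients, and
$G_\theta^*/E(G_\theta^*)$ is soluble. In both cases $G_\theta^*$ has a
$p$-basic set by Theorem~\ref{main}, and we apply Corollary~\ref{up}(2).
\end{proof}

\subsection{The position of the alternating factors}
In Theorem~\ref{main}, the alternating groups lie at the bottom of $N$, up
to a central subgroup. The following observation shows that this
restriction cannot be dropped without proving Hiss's conjecture in full.

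\begin{proposition}
Suppose that every group $V\rtimes\A_n$, with $V$ an elementary abelian
$p'$-group, has a $p$-basic set. Then every finite group has a $p$-basic
set.
\end{proposition}

\begin{proof}
Embed a given group $X$ in some $\A_n$. Choose a prime $\ell\neq p$, let
$V$ be the permutation module $\mathbb F_\ell[\A_n/X]$, and put
$G=V\rtimes\A_n$. Let $\nu\in\Irr(V)$ be non-trivial on the coordinate of
the trivial coset and trivial on the others. Then $G_\nu=V\rtimes X$, and
$\nu$ has an extension $\tilde\nu$ to $G_\nu$ which is trivial on $X$. The
map $\psi\mapsto\Ind_{G_\nu}^G(\tilde\nu\psi)$ gives bijections
$\Irr(X)\to\Irr(G\mid\nu)$ and $\IBr(X)\to\IBr(G\mid\nu)$ which preserve
decomposition numbers. So the members over $\nu$ of a $p$-basic set of $G$
correspond to a $p$-basic set of $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bonnafe} C.~Bonnaf\'e, \emph{Representations of
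$\SL_2(\mathbb F_q)$}, Springer, London, 2011.

\bibitem{BG1} O.~Brunat and J.-B.~Gramain, A basic set for the alternating
group, \emph{J. Reine Angew. Math.} 641 (2010), 177--202; arXiv:0810.1840.

\bibitem{BG2} O.~Brunat and J.-B.~Gramain, A $2$-basic set of the
alternating group, \emph{Arch. Math.} 94 (2010), 301--309; arXiv:0902.3845.

\bibitem{BG3} O.~Brunat and J.-B.~Gramain, Basic sets for the double
covering groups of the symmetric and alternating groups in odd
characteristic, \emph{Algebr. Represent. Theory} 23 (2020);
arXiv:1606.02631.

\bibitem{BGJ} O.~Brunat, J.-B.~Gramain and N.~Jacon, On unitriangular basic
sets for symmetric and alternating groups, arXiv:2011.00815.

\bibitem{Burkhardt} R.~Burkhardt, Die Zerlegungsmatrizen der Gruppen
$\PSL(2,p^f)$, \emph{J. Algebra} 40 (1976), 75--96.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and
R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

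\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Methods of representation
theory, Vol.~I}, Wiley, New York, 1981.

\bibitem{Den} D.~Denoncin, Stable basic sets for finite special linear and
unitary groups, \emph{Adv. Math.} 307 (2017), 344--368; arXiv:1706.09595.

\bibitem{Feit} W.~Feit, \emph{The representation theory of finite groups},
North-Holland, Amsterdam, 1982.

\bibitem{FS} Z.~Feng and B.~Sp\"ath, Unitriangular basic sets, Brauer
characters and coprime actions, \emph{Represent. Theory} 27 (2023);
arXiv:2111.13903.

\bibitem{Geck} M.~Geck, Basic sets of Brauer characters of finite groups of
Lie type II, \emph{J. London Math. Soc.} 47 (1993), 255--268.

\bibitem{GH} M.~Geck and G.~Hiss, Basic sets of Brauer characters of finite
groups of Lie type, \emph{J. Reine Angew. Math.} 418 (1991), 173--188.

\bibitem{Isaacs} I.~M.~Isaacs, \emph{Character theory of finite groups},
Academic Press, New York, 1976.

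\bibitem{IMN} I.~M.~Isaacs, G.~Malle and G.~Navarro, A reduction theorem
for the McKay conjecture, \emph{Invent. Math.} 170 (2007), 33--101.

\bibitem{JK} G.~James and A.~Kerber, \emph{The representation theory of the
symmetric group}, Addison-Wesley, Reading, 1981.

\bibitem{ModAtlas} C.~Jansen, K.~Lux, R.~Parker and R.~Wilson, \emph{An
atlas of Brauer characters}, Oxford University Press, 1995.

\bibitem{KT} A.~S.~Kleshchev and P.~H.~Tiep, Representations of finite
special linear groups in non-defining characteristic, \emph{Adv. Math.} 220
(2009), 478--504.

\bibitem{MNS} G.~Malle, G.~Navarro and B.~Sp\"ath, On blocks with one
modular character, \emph{Forum Math.} 30 (2018); arXiv:1509.08268.

\bibitem{Navarro} G.~Navarro, \emph{Characters and blocks of finite
groups}, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
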